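\documentclass[11pt,amssymb,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Exact Black Holes and Einstein Solutions of the Quartic Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The quartic gravity has the vacuum spectrum of Einstein's theory but does not admit the Schwarzschild metric, and only a large-distance approximation to its replacement has been known. We prove that it has an exact static, asymptotically flat black hole with an analytic horizon for every sufficiently large horizon radius. The same holds in every analytic ${\cal F}(R,{\cal G})$ extension of Einstein's gravity with a flat vacuum, no $R^2$ term and a non-zero $R{\cal G}$ term. We also show that an Einstein space solves the quartic theory if and only if its Kretschmann scalar is a constant fixed by an algebraic equation. The only possible exceptions are type I metrics in which the real part of a Weyl eigenvalue equals a constant fixed by the couplings. In particular, no stationary, asymptotically flat, Ricci-flat black hole survives.
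\end{abstract}
\maketitle

\section{Introduction}

Higher curvature corrections to Einstein's gravity usually bring new vacua and new particles, often ghosts. G\"ull\"u, \c{S}i\c{s}man and Tekin \cite{GST} constructed a three-parameter family of Born-Infeld actions with one viable maximally symmetric vacuum and only a massless graviton around it. For one choice of the parameters the square root can be taken. The result is the quartic gravity of Karasu, Kenar and Tekin \cite{KKT,Kenar},
\begin{equation}
I=\frac{1}{2\kappa_0}\int d^4x\sqrt{-g}\,{\cal F},\qquad 2\gamma{\cal F}={\cal A}^2-4\lambda_0-1,\qquad {\cal A}=1+\gamma R-\frac{\gamma^2}{2}\left(R^2-9{\cal G}\right),
\label{action}
\end{equation}
where ${\cal G}$ is the Gauss-Bonnet invariant and $\lambda_0=\gamma\Lambda_0$. It was found in \cite{KKT} that the Schwarzschild and Kerr metrics are not solutions, and that Ricci-flat solutions with $\lambda_0=0$ obey $\Box{\cal G}+\frac32\gamma{\cal G}^2=0$. A spherically symmetric series was also computed at large distances. This leaves two questions.
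\begin{itemize}
\item Which Einstein metrics solve the theory? In particular, is there a static Ricci-flat black hole?
\item Is the series the far field of an exact solution, and does that solution have a regular horizon?
\end{itemize}

Perturbation theory cannot settle the second question, because $\gamma$ multiplies the highest derivatives. The full equations have rapidly varying modes which the series does not see, and these must be controlled both at the horizon and at infinity. For related theories, spherical solutions have been found in weak-field expansions \cite{WuMa} and to first order in the coupling \cite{MMR}. Black holes have been constructed numerically in Einsteinian cubic gravity \cite{BC}, and by a computer-assisted proof in Einstein-Weyl gravity \cite{GJ}. The work closest to ours is that of De Felice, Suyama and Tanaka \cite{DST}, who assumed a Schwarzschild-like background in ${\cal F}(R,{\cal G})$ gravity and computed the masses of the extra modes on it. For (\ref{action}) their squared masses are imaginary at leading order. We shall use this property to prove that the background exists.

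Our first result concerns Einstein metrics, $R_{\mu\nu}=\Lambda g_{\mu\nu}$, on a connected manifold. Let $\lambda=\gamma\Lambda$, let $C^2$ be the square of the Weyl tensor, and define
\begin{equation}
u=\lambda+2\lambda^2+\frac94\gamma^2C^2,\qquad q=\lambda+\lambda^2-\lambda_0,\qquad k=\frac{1+2\lambda}{18\gamma}.
\label{uqk}
\end{equation}
\begin{itemize}
\item[(A)] An Einstein metric with constant $C^2$ solves (\ref{action}) if and only if $u^2=q$. If an Einstein solution has $dC^2\neq0$ on an open set, then $k\ne0$, the Weyl tensor is of type I on a dense subset of that set, and at every point of the set one Weyl eigenvalue has real part $-k$.
\end{itemize}
This decides the first question for all algebraically special metrics and for all metrics whose Weyl eigenvalues are smaller than $|k|$ in modulus. We have not been able to exclude the remaining type I case.

Our second result holds for any ${\cal F}(R,{\cal G})$ which is analytic at the origin and satisfies there
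\begin{equation}
{\cal F}=0,\qquad {\cal F}_R=1,\qquad {\cal F}_{RR}=0,\qquad {\cal F}_{R{\cal G}}=\alpha\neq0 .
\label{class}
\end{equation}
The third condition removes the scalar mode on flat space. For $\lambda_0=0$, the quartic theory and its cubic truncation belong to this class with $\alpha=9\gamma^2/2$.
\begin{itemize}
\item[(B)] For every sufficiently large $r_h$ there is an exact vacuum solution
\begin{equation}
ds^2=-N(r)^2f(r)\,dt^2+\frac{dr^2}{f(r)}+r^2d\Omega^2 ,
\label{metric}
\end{equation}
with $f$ and $N$ analytic on $[r_h,\infty)$, $f(r_h)=0$, $f'(r_h)>0$, $N>0$, and $f>0$ for $r>r_h$. It is the only such solution near the Schwarzschild metric, in the norms of Section IV. With the bare Newton's constant set to one, its far field and mass are
\begin{gather}
f=1-\frac{2M}{r}+\frac{288\,\alpha M^2}{r^6}+O(r^{-13/2}),\qquad N=1-\frac{168\,\alpha M^2}{r^6}+O(r^{-13/2}),\label{far}\\
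2M=r_h\left(1+\frac{6\alpha}{r_h^4}+O(r_h^{-6})\right).\label{mass}
\end{gather}
\end{itemize}

\section{Field Equations of the Theory}

Let $\psi={\cal F}_R$, $\xi={\cal F}_{\cal G}$ and $U=\psi R+\xi{\cal G}-{\cal F}$. The vacuum equations \cite{KKT,DST} can be written as
\begin{equation}
{\cal E}_{\mu\nu}\equiv\psi G_{\mu\nu}+(g_{\mu\nu}\Box-\nabla_\mu\nabla_\nu)\psi+4P_{\mu\sigma\nu\rho}\nabla^\sigma\nabla^\rho\xi+\frac12Ug_{\mu\nu}=0,
\label{E}
\end{equation}
where
\[
P_{\mu\sigma\nu\rho}=2C_{\mu\sigma\nu\rho}-R_{\mu\sigma\nu\rho}+\frac R6\,(g_{\mu\nu}g_{\sigma\rho}-g_{\mu\rho}g_{\sigma\nu}).
\]
The sectional curvature of $P$ on a plane is that of the Riemann tensor on the orthogonal plane. On an Einstein space the two tensors coincide.

A term linear in ${\cal G}$ does not affect (\ref{E}), so for the class (\ref{class}) we may assume that $\xi=0$ at the origin. The Hessian of ${\cal F}$ has determinant $-\alpha^2$ there. Hence $U$ is an analytic function of $(\psi,\xi)$ near $(1,0)$, and at that point
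\begin{equation}
U=U_\psi=U_\xi=U_{\xi\xi}=0,\qquad U_{\psi\xi}=1/\alpha .
\label{Ujet}
\end{equation}
As in \cite{DST}, we can then treat $\psi$ and $\xi$ as independent fields, and supplement (\ref{E}) by
\begin{equation}
R=U_\psi,\qquad {\cal G}=U_\xi .
\label{scalars}
\end{equation}
For arbitrary $g_{\mu\nu}$, $\psi$ and $\xi$, diffeomorphism invariance gives
\begin{equation}
\nabla^\mu{\cal E}_{\mu\nu}=-\frac12(R-U_\psi)\,\partial_\nu\psi-\frac12({\cal G}-U_\xi)\,\partial_\nu\xi .
\label{noether}
\end{equation}

\section{Einsteinian solutions}

On an Einstein space ${\cal G}=C^2+\frac83\Lambda^2$ is the Kretschmann scalar. For the theory (\ref{action}) one has ${\cal A}=2u+1+2\lambda$, $\psi=(1-4\lambda){\cal A}$ and $\xi=\frac92\gamma{\cal A}$. Equation (\ref{E}) becomes
\begin{equation}
C_{\mu\sigma\nu\rho}\nabla^\sigma\nabla^\rho u+k\,(g_{\mu\nu}\Box-\nabla_\mu\nabla_\nu)u+\frac{u^2-q}{36\gamma^2}\,g_{\mu\nu}=0 .
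\label{Eu}
\end{equation}
The first statement in (A) follows at once. If $k=0$, the trace gives $u^2=q$, so $u$ is constant. From now on let $k\neq0$, and suppose that $du\neq0$ on an open set.

Write $\nabla_\mu\nabla_\nu u=s\,g_{\mu\nu}+H_{\mu\nu}$ with $H$ traceless. Then (\ref{Eu}) splits into
\begin{equation}
s=-\frac{u^2-q}{108\gamma^2k},\qquad C_{\mu\sigma\nu\rho}H^{\sigma\rho}=kH_{\mu\nu}.
\label{split}
\end{equation}
Thus $s$ is a polynomial in $u$ of degree exactly two. If $H$ vanished on an open subset, the identity $\Box\nabla_\nu u=\nabla_\nu\Box u+\Lambda\nabla_\nu u$ would give $3s'(u)+\Lambda=0$, and $u$ would be locally constant. So we may work on a dense open subset on which $H\neq0$ and the Petrov type is locally constant.

Let $\nu_1,\nu_2,\nu_3$ be the eigenvalues of $\frac12C^{\mu\nu}{}_{\rho\sigma}$ on self-dual bivectors. They sum to zero, and $C^2=8\,{\rm Re}\sum\nu_i^2$. In the diagonalizable case
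\[
C_{\mu\nu\rho\sigma}=\frac12\sum_i\nu_i\,(J_i)_{\mu\nu}(J_i)_{\rho\sigma}+{\rm c.c.},
\]
where the matrices $J_i$ obey the quaternion algebra and commute with the $\bar J_j$. The products $J_i\bar J_j$ are a basis of the complex traceless symmetric tensors. The Weyl tensor acts on these by $H\mapsto-\frac12\sum_i(\nu_iJ_iHJ_i+\bar\nu_i\bar J_iH\bar J_i)$, so $J_i\bar J_j$ has eigenvalue $\nu_i+\bar\nu_j$. By continuity these are the eigenvalues for every Petrov type. Since $H\ne0$,
\begin{equation}
\nu_i+\bar\nu_j=k\quad\text{for some } i,j .
\label{res}
\end{equation}
This excludes types III, N and O.

\emph{Types II and D.} The eigenvalues are $(\Psi,\Psi,-2\Psi)$ with $\Psi=\Psi_2$. By (\ref{res}), $\Psi=c+ib$, where $c$ is one of the non-zero constants $k/2$, $-k/4$, $-k$. We show that $b$ is constant too.

Align the null tetrad with the repeated principal direction. By the Goldberg-Sachs theorem $\kappa=\sigma=0$. Along an affinely parametrized ray one has $D\Psi=3\rho\Psi$ and $D\rho=\rho^2$ \cite{Stephani}. If $\rho\neq0$, then $\Psi$ is a rational function of the affine parameter which vanishes at infinity, and its real part cannot be a non-zero constant. Hence $\rho=0$ and $Db=0$. The Bianchi and Ricci identities, in the form of \cite{GHP}, now give
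\begin{equation}
\eth\Psi=3\tau\Psi,\qquad \eth\tau=\tau^2,\qquad \eth'\tau=\tau\bar\tau+\Psi+\Lambda/3 ,
\label{ghp}
\end{equation}
and the commutator shows that $\eth\eth'b=\eth'\eth b$ is real. Substituting $\tau=i\,\eth b/3\Psi$ in the last two equations yields
\[
\eth^2b=\frac{4i}{3\Psi}(\eth b)^2,\qquad i\,\eth'\eth b+\left(\frac1\Psi-\frac1{3\bar\Psi}\right)|\eth b|^2=3\Psi^2+\Lambda\Psi .
\]
As $c\neq0$, the real part of the second equation determines $|\eth b|^2$ as a real function $\Phi(b)$. Apply $\eth$ to $|\eth b|^2=\Phi(b)$. Wherever $\eth b\neq0$ we obtain
\[
\frac{4i}{3\Psi}|\eth b|^2+\eth\eth'b=\Phi'(b),
\]
whose imaginary part requires $c=0$. Therefore $\eth b=0$ and $\tau=0$. Then (\ref{ghp}) gives $\Psi=-\Lambda/3$, the value found for constant eigenvalues in \cite{Barnes}. This contradicts $du\neq0$.

\emph{Type I.} Expand $H=\sum h_{ij}J_i\bar J_j$, where $h_{ij}$ is Hermitian. If an off-diagonal entry or two diagonal entries are non-zero, then (\ref{split}) gives ${\rm Re}(\nu_i+\nu_j)=k$ for some $i\neq j$. The third eigenvalue then has real part $-k$. It remains to exclude the case
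\[
H=h\,\Pi,\qquad \Pi=J_1\bar J_1,\qquad h\neq0,\qquad {\rm Re}\,\nu_1=k/2
\]
on an open set.

The real symmetric matrix $\Pi$ equals $\pm1$ on two orthogonal planes $D_\pm$. The curvature operator preserves the span of their bivectors, and both planes have the constant sectional curvature $k_0=\Lambda/3+k/2$. Evaluate the Ricci identity for $\nabla u$ on three vectors of $D_+$, and then on three vectors of $D_-$. Since $\nabla\Pi$ exchanges the planes, it drops out, and we find $d(s\pm h)=-k_0\,du$ on $D_\pm$. Equivalently,
\begin{equation}
dh=-\big(s'(u)+k_0\big)\,\Pi\,du .
\label{dh}
\end{equation}
The one-form $h\,\Pi\,du=\frac12d|\nabla u|^2-s\,du$ is closed. Multiplying (\ref{dh}) by $h$ and taking the exterior derivative therefore gives $s''\,du\wedge\Pi\,du=0$. So $du$ is an eigenvector of $\Pi$. After changing the signs of $\Pi$ and $h$ if necessary, $\Pi\,du=du$.

Now (\ref{dh}) shows that $\mu=s+h$ is an affine function of $u$. Since $d|\nabla u|^2=2\mu\,du$, the function $|\nabla u|^2$ is a polynomial in $u$ of degree at most two. Bochner's formula
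\[
\tfrac12\Box|\nabla u|^2=|\nabla\nabla u|^2+\nabla u\cdot\nabla\Box u+\Lambda|\nabla u|^2
\]
becomes
\[
4s\mu-k_0|\nabla u|^2=2\mu^2+2(2s-\mu)^2+(4s'+\Lambda)|\nabla u|^2 .
\]
This is a polynomial identity in $u$ on an interval. Its only term of degree four comes from $8s^2$, which is a contradiction. Hence some eigenvalue has real part $-k$ on a dense subset of $\{du\ne0\}$, and by continuity on all of it. This proves (A).

Let us list some consequences.
\begin{itemize}
\item An algebraically special Einstein metric is a solution if and only if $u^2=q$. For $C^2=0$ this is the vacuum equation $4\lambda^4+4\lambda^3-\lambda+\lambda_0=0$ of \cite{KKT}. So all Einstein spaces of types III and N with such a $\lambda$ survive, including the singular ones.

\item Suppose that a globally hyperbolic Einstein solution has $|\nu_i|<|k|$ on a Cauchy surface. Then $u$ is constant near the surface. It is constant everywhere, by uniqueness for the semilinear wave equation $\Box u=4s(u)$. For an analytic metric it is enough that $|\nu_i|<|k|$ at one point.

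\item Suppose that a Ricci-flat solution has an end in which $\nu_i\to0$ and $C^2=48M^2r^{-6}+o(r^{-6})$, as stationary asymptotically flat vacuum metrics do \cite{BS}. Then $C^2$ is constant far away, so $M=0$. If the metric is static, its Weyl tensor is purely electric, and $C^2=0$ makes it flat near infinity. By analyticity \cite{MzH} it is flat throughout the static region. The static Ricci-flat black holes left open in \cite{KKT} do not exist.

\item These results hold for the whole Born-Infeld family of \cite{GST} wherever ${\cal A}\neq0$. Let $S_{\mu\nu}$ be the traceless Ricci tensor. In the normalization of \cite{KKT}, the tensor $A_{\mu\nu}$ in the Lagrangian $\sqrt{-\det(g+4\gamma A)}$ has traceless part $O(S)$ and trace $R+\frac14\gamma R^2+\frac92\gamma C^2+O(S^2)$. The square root is therefore $\sqrt{-g}\,[{\cal A}^2+O(S^2)]$ for all values of the three parameters. Terms of order $S^2$ have vanishing first variation on Einstein metrics.
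\end{itemize}

\section{Spherically Symmetric Solutions}

We now prove (B). We use units in which $r_h=1$, and write $f=1-m(r)/r$ with $m(1)=1$.

\emph{The equations.} The sectional curvatures of (\ref{metric}) on the $\theta\varphi$, $r\theta$, $t\theta$ and $tr$ planes are $r^{-3}$ times $m$, $K_r$, $K_t$ and $K$, respectively. Here
\begin{equation}
K_r=-\frac{r^2}{2}f'=\frac{rm'-m}{2},\qquad K_t=-\frac{r^2f}{2}\big(\ln N^2f\big)' ,
\label{Ks}
\end{equation}
and the explicit form of $K$ will not be needed. The curvature scalars are
\begin{equation}
r^3R=2(K+m)+4(K_t+K_r),\qquad r^6{\cal G}=8(Km+2K_tK_r).
\label{RG}
\end{equation}
The Hessian of a radial function $h$ has the eigenvalues
\[
h_t=-K_th'/r^2,\qquad h_r=fh''-K_rh'/r^2,\qquad h_\theta=h_\varphi=fh'/r .
\]
Put $X_i=r^3\psi_i$ and $Y_i=4\xi_i$. The $tt$, $rr$ and $\theta\theta$ components of (\ref{E}) are
\begin{align}
X_r+2X_\theta+m(Y_r-\psi)+2K_r(Y_\theta-\psi)+\tfrac12r^3U&=0,\label{tt}\\
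X_t+2X_\theta+m(Y_t-\psi)+2K_t(Y_\theta-\psi)+\tfrac12r^3U&=0,\label{rr}\\
X_t+X_r+X_\theta+K(Y_\theta-\psi)+K_t(Y_r-\psi)+K_r(Y_t-\psi)+\tfrac12r^3U&=0.\label{thth}
\end{align}
Define
\[
w=r\psi'+4m\xi'/r^2,\qquad {\cal D}=2\psi-2Y_\theta+w .
\]
Then (\ref{rr}) reads
\begin{equation}
{\cal D}K_t=2X_\theta-m\psi+\tfrac12r^3U .
\label{Kt}
\end{equation}
Equation (\ref{tt}) reads $\psi m'=(rfw)'+K_rw/r+\frac12r^2U$, which integrates to
\begin{equation}
m=1+rfw+\int_1^r\left[\frac{K_rw}{r}-(\psi-1)m'+\frac{r^2U}{2}\right]dr .
\label{mint}
\end{equation}

Our plan is as follows. Given $\psi$ and $\xi$, we solve (\ref{tt}) for $m$, and use (\ref{rr}) and (\ref{thth}) as definitions of $K_t$ and $K$. Equations (\ref{scalars}) and (\ref{RG}) then form a closed system for $\psi$ and $\xi$. After solving it, we check that $K_t$ and $K$ are the curvatures of a metric.

\emph{Scaled variables.} Take $\alpha>0$, as in the quartic theory.\footnote{For $\alpha<0$, define $\epsilon$ with $|\alpha|$ and reverse the sign of $\epsilon^2$ in (\ref{xy}). This replaces $\Delta$ by $-\Delta$ in the operator $L$ below, which is still invertible by the same argument.} In the original units the small parameter is $\epsilon=\sqrt{12\alpha}/r_h^2$. In units $r_h=1$ we set
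\begin{equation}
\psi=1+\epsilon^2r^{-6}(1+x),\qquad 4\xi=\epsilon^2r^{-3}y,\qquad \varrho=\epsilon r^{-3}.
\label{xy}
\end{equation}
In the original units this means $\psi-1=\varrho^2(1+x)$ and $4\xi=\sqrt{12\alpha}\,\varrho y$, while the curvature scale $r_h/r^3$ is $\varrho/\sqrt{12\alpha}$. Hence, by (\ref{Ujet}),
\begin{equation}
r^3U_\psi=3y+O(\varrho),\qquad r^6U_\xi=12(1+x)+O(y^2)+O(\varrho),\qquad r^3U=O(\varrho^2y)+O(\varrho^3).
\label{Uexp}
\end{equation}
The three left-hand sides are fixed analytic functions of $(\varrho,x,y)$ near the origin.

The fast modes are resolved by the coordinate $\zeta$ defined by
\[
r=1+z^2,\qquad \epsilon\zeta=2z+\frac43z^3+\frac25z^5 .
\]
The polynomial has critical points only at $z=\pm i$, with critical values $\pm16i/15$. So for $\epsilon\le1$, $z$ is an odd holomorphic function of $\zeta$ on the strip $|{\rm Im}\,\zeta|<1$. Uniformly in $\epsilon$, it satisfies
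\begin{equation}
|r|\asymp(1+\epsilon|\zeta|)^{2/5},\qquad |z|\asymp\epsilon|\zeta|\,(1+\epsilon|\zeta|)^{-4/5}.
\label{rz}
\end{equation}
An even holomorphic function of $\zeta$ is an analytic function of $r$, also at $r=1$. Let $f_0=1-1/r$, and denote $d/d\zeta$ by a dot. The chain rule gives
\begin{equation}
\begin{split}
\epsilon^2r^{-5}h'&=\frac{\epsilon\,\dot h}{zr^3}=\frac{2\dot h}{\zeta}+O(\epsilon)\,\dot h,\\
\epsilon^2r^{-3}f_0h''&=\ddot h+\epsilon\left(\frac{2z}{r^3}-\frac{1}{2zr^2}\right)\dot h=\ddot h-\frac{\dot h}{\zeta}+O(\epsilon)\,\dot h .
\end{split}
\label{chain}
\end{equation}
The error coefficients are uniformly $O(\epsilon)$, because the poles at $z=0$ cancel and (\ref{rz}) applies elsewhere.

We use complex-valued even holomorphic functions on the strip that tend to a constant $h_\infty$, with the norms
\[
\|h\|_0=|h_\infty|+\sup|r^3(h-h_\infty)|,\qquad \|h\|_2=\|h\|_0+\sup|r|^3\big(|\dot h|+|\dot h/\zeta|+|\ddot h|\big).
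\]
Call the corresponding Banach spaces ${\cal B}_0$ and ${\cal B}_2$. Products are bounded in ${\cal B}_0$, and $\|\varrho\|_0=\epsilon$. We write $Z=(x,y)$, $\|Z\|=\|x\|_2+\|y\|_2$ and $e=\|Z\|+\epsilon$. Until the solution has been constructed, $O(\cdot)$ refers to the norm of ${\cal B}_0$, with constants independent of $\epsilon$.

\emph{The linear problem.} Let $\Delta=\partial_\zeta^2+\zeta^{-1}\partial_\zeta$, the radial Laplacian of the flat plane, and let
\[
LZ=(\Delta x-y,\ \Delta y+x).
\]
We claim that $L:{\cal B}_2^2\to{\cal B}_0^2$ has a bounded inverse, uniformly in $\epsilon$.

On $x\pm iy$ the operator acts as $\Delta\pm i$. It is injective, since the Fourier transform shows that $\Delta\pm i$ has no bounded kernel on the plane. It is clearly invertible on constants. For a source $h$ with $h_\infty=0$, a solution is
\[
V(\zeta)=-\frac1{2\pi}\int_{\mathbb R^2}K_0\big(e^{\mp i\pi/4}|{\bf v}|\big)\,h(\zeta')\,d^2v,\qquad \zeta'^2=(\zeta-v_1)^2+v_2^2,
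\]
where $K_0$ is the modified Bessel function. Since $|{\rm Im}\,\zeta'|\le|{\rm Im}\,\zeta|$, the function $V$ is even and holomorphic on the strip.

The kernel and its gradient are integrable and decay exponentially. Also $|\zeta|\le|\zeta'|+2|{\bf v}|$, so (\ref{rz}) gives $|r(\zeta)/r(\zeta')|^3\lesssim(1+|{\bf v}|)^{6/5}$. Hence $|r|^3(|V|+|\dot V|)\lesssim\|h\|_0$, and the equation gives the same bound for $\Delta V$. For $|\zeta|\le1$ we bound $\dot V/\zeta$ by means of
\[
\dot V/\zeta=\int_0^1\sigma\,(\Delta V)(\sigma\zeta)\,d\sigma .
\]
Finally $\ddot V=\Delta V-\dot V/\zeta$. This proves the claim.

\emph{The mass function.} For even holomorphic $m$ with $m(1)=1$, let $\|m\|_*=\sup|r^4m'|$. Integrating $m'$ and using (\ref{rz}) shows that $\|m-1\|_0$, $\|K_r+\frac12\|_0$ and $\sup|f/f_0-1|$ are bounded by a constant times $\|m\|_*$. For small $Z$ and $\|m\|_*<1$, equations (\ref{xy}) and (\ref{chain}) give
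\begin{equation}
\begin{aligned}
r\psi'&=2\dot x/\zeta+O(\epsilon),& r^3f_0\psi''&=\ddot x-\dot x/\zeta+O(\epsilon),& X_\theta&=O(\epsilon),\\
4\xi'/r^2&=2\dot y/\zeta+O(\epsilon),& 4f_0\xi''&=\ddot y-\dot y/\zeta+O(\epsilon),& Y_\theta&=O(\epsilon).
\end{aligned}
\label{jets}
\end{equation}
All six quantities vanish at infinity, so they may be multiplied by the bounded function $f/f_0$ without leaving ${\cal B}_0$.

Equation (\ref{tt}) says that $m=T$, where $T(1)=1$ and
\[
rT'=X_r+2X_\theta+mY_r+2K_rY_\theta-(\psi-1)rm'+\tfrac12r^3U .
\]
By (\ref{Uexp}) and (\ref{jets}), $\|T\|_*\lesssim e$. The map $T$ is holomorphic in $(m,Z)$. For small $e$ it sends the ball $\|m\|_*<1$ into the ball of radius $1/4$. By Cauchy's estimate it has Lipschitz constant at most $1/3$ on the smaller ball. So it has a unique fixed point $m$. This fixed point is holomorphic in $Z$ and obeys $\|m\|_*\lesssim e$.

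The function $m$ itself is closer to 1 than this bound suggests. Insert
\begin{equation}
w=\frac{\epsilon\,(\dot x+m\dot y)}{zr^3}-\frac{\epsilon^2(6+6x+3my)}{r^6}
\label{w}
\end{equation}
into (\ref{mint}). The factor $1/z$ is cancelled by $rf=z^2f/f_0$ in the boundary term, and by $dr=2z\,dz$ in the integral. Therefore
\begin{equation}
m=1+O(\epsilon e).
\label{msmall}
\end{equation}

\emph{The fixed point.} We have ${\cal D}=2+O(e)$, so (\ref{Kt}) defines $K_t=-\frac12+O(e)$. Then (\ref{thth}) defines $K$. Both are holomorphic in $Z$. Let $\simeq$ denote equality up to $O(\|Z\|^2+\epsilon)$. From (\ref{jets}),
\[
X_t\simeq\dot x/\zeta,\qquad X_r\simeq\ddot x,\qquad Y_t\simeq\dot y/\zeta,\qquad Y_r\simeq\ddot y .
\]
With (\ref{msmall}), equations (\ref{tt})--(\ref{thth}) give
\[
2K_r\simeq-1+\ddot x+\ddot y,\qquad 2K_t\simeq-1+(\dot x+\dot y)/\zeta,\qquad K\simeq1+\tfrac12\Delta x-\Delta y .
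\]
Substituting in (\ref{RG}), we find
\[
r^3R\simeq3\Delta x,\qquad r^6{\cal G}\simeq12-12\Delta y .
\]
Comparison with (\ref{Uexp}) shows that the scalar equations (\ref{scalars}) take the form
\begin{equation}
LZ={\cal N}(Z),\qquad \|L^{-1}{\cal N}(Z)\|\le c_0\big(\|Z\|^2+\epsilon\big).
\label{fixed}
\end{equation}
Here ${\cal N}$ is holomorphic on a ball $\|Z\|<\eta_0$, and $c_0$ and $\eta_0$ are independent of $\epsilon$. The operator $L$ displays the imaginary squared masses of \cite{DST}. A negative squared mass would instead give $L$ a bounded kernel.

Fix $\eta<\eta_0/2$ with $c_0\eta\le1/10$, and take $\epsilon\le\eta^2$. Then $L^{-1}{\cal N}$ sends the ball of radius $2\eta$ into the ball of radius $\eta/2$. By Cauchy's estimate it is a contraction on $\|Z\|\le\eta$. Its fixed point satisfies $\|Z\|\lesssim\epsilon$ by (\ref{fixed}). It is real for real $\zeta$, by uniqueness and complex conjugation.

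The same estimates hold when the strip is replaced by the real line, with $x,y$ of class $C^2$ in $\zeta$ and $m$ of class $C^1$ in $r$. Hence the solution is unique among all such functions with $\|Z\|\le\eta$ and $\|m\|_*<1$. This is the uniqueness asserted in (B).

\emph{The metric.} Since $f/f_0$ is close to 1, $f$ has a simple zero at $r=1$ and is positive outside. In accordance with (\ref{Ks}), define $N$ by
\[
\frac{N'}{N}=\frac{K_r-K_t}{r^2f},\qquad N(\infty)=1 .
\]
At $r=1$, equation (\ref{tt}) reduces to (\ref{Kt}) with $K_r$ in place of $K_t$. So $K_r-K_t$ vanishes there, and $N$ is analytic and positive on $[1,\infty)$. The resulting metric has the curvatures $m$, $K_r$ and $K_t$, and it satisfies ${\cal E}_{tt}={\cal E}_{rr}=0$.

Let its $tr$ sectional curvature be $r^{-3}K+\delta$. By construction,
\[
{\cal E}^\theta{}_\theta=(Y_\theta-\psi)\,\delta,\qquad R-U_\psi=2\delta,\qquad {\cal G}-U_\xi=8m\delta/r^3 .
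\]
The radial component of the left side of (\ref{noether}) is $-2{\cal E}^\theta{}_\theta/r$. That identity therefore reduces to ${\cal D}\,\delta=0$. Hence $\delta=0$, and all the field equations hold.

In the form $-N^2f\,dv^2+2N\,dv\,dr+r^2d\Omega^2$, the metric extends analytically through $r=1$. The spheres just inside the horizon are trapped.

\emph{Far field and mass.} From here on $O(\cdot)$ is a pointwise bound. At infinity the $X_i$ and $Y_i$ vanish, so $K_t,K_r\to-m_\infty/2$ and $K\to m_\infty$. The scalar equations then give $y_\infty=0$ and $1+x_\infty=m_\infty^2$. Since $\dot x$, $\dot y$, $x-x_\infty$ and $y$ are $O(r^{-3})$, we have
\[
w=-6\epsilon^2m_\infty^2r^{-6}+O(r^{-13/2}),\qquad X_\theta=-6\epsilon^2m_\infty^2r^{-5}+O(r^{-11/2}),\qquad {\cal D}=2+O(r^{-11/2}).
\]
Equations (\ref{mint}) and (\ref{Kt}) give
\[
m=m_\infty-6\epsilon^2m_\infty^2r^{-5}+O(r^{-11/2}),\qquad 2K_t=-m_\infty-6\epsilon^2m_\infty^2r^{-5}+O(r^{-11/2}).
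\]
Integrating (\ref{Ks}), we obtain
\[
N^2f=1-m_\infty/r-\epsilon^2m_\infty^2r^{-6}+O(r^{-13/2}).
\]
With $2M=m_\infty r_h$, these expansions are (\ref{far}).

Finally, let $r\to\infty$ in (\ref{mint}). Because $\|Z\|\lesssim\epsilon$, equation (\ref{w}) gives $\int|w|\,dr/r=O(\epsilon^2)$. Moreover $K_r=-\frac12+O(\epsilon)$ and $m=1+O(\epsilon^2)$, and the other two terms of the integrand contribute $O(\epsilon^3)$. Thus
\[
m_\infty=1-\frac12\int_1^\infty\left(\psi'+\frac{4\xi'}{r^3}\right)dr+O(\epsilon^3)=1+\frac{\epsilon^2}{2}+O(\epsilon^3),
\]
where the $\xi$ term has been integrated by parts. This is (\ref{mass}), and the proof of (B) is complete.

For the quartic theory the $r^{-6}$ coefficients in (\ref{far}) are $1296\gamma^2M^2$ and $-756\gamma^2M^2$. Two large-distance expansions are given in \cite{KKT}, and they differ at this order. Our result confirms the leading terms of the second one.

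\section{Conclusions}

The quartic gravity has exact black holes, although the Schwarzschild metric is not among its solutions. For every large horizon radius there is a locally unique static one, with an analytic horizon, the Newtonian far field, and mass given by $2M\approx r_h(1+27\gamma^2/r_h^4)$. The construction applies to the whole class (\ref{class}).

For Einstein metrics, the wave equation for the Kretschmann scalar found in \cite{KKT} has been replaced by a much stronger condition: the scalar must be constant, and its value is fixed algebraically. This holds for all algebraically special metrics and for all metrics with Weyl eigenvalues below $|k|$. It rules out stationary, asymptotically flat, Ricci-flat solutions of non-zero mass.

Three problems remain. We have not decided whether there are type I Einstein solutions with non-constant $C^2$ and ${\rm Re}\,\nu_i=-k$. Our construction does not cover small black holes or the deep interior of large ones, so it does not say whether the central singularity is avoided. Nor do we claim stability. The analysis of \cite{DST} finds a ghost on such backgrounds and associates complex masses with classical instability, and that question can now be posed on an exact solution.

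\begin{thebibliography}{99}
\bibitem{GST} \.{I}.~G\"ull\"u, T.~\c{C}.~\c{S}i\c{s}man and B.~Tekin, Born-Infeld gravity with a massless graviton in four dimensions, arXiv:1410.8033; Born-Infeld gravity with a unique vacuum and a massless graviton, arXiv:1510.01184.
\bibitem{KKT} A.~Karasu, E.~Kenar and B.~Tekin, Minimal extension of Einstein's theory: The quartic gravity, Phys. Rev. D {\bf 93}, 084040 (2016), arXiv:1602.02567.
\bibitem{Kenar} E.~Kenar, {\it Minimal Extension of Einstein's Gravity at the Quartic Order}, Ph.D. thesis, Middle East Technical University (2018).
\bibitem{WuMa} B.~Wu and B.-Q.~Ma, Spherically symmetric solution of $f(R,{\cal G})$ gravity at low energy, arXiv:1510.08552.
\bibitem{MMR} G.~Melgarejo, D.~Molano and J.~Ram\'irez, Perturbative vacuum constraints in higher-curvature gravity: Schwarzschild deformations and strong-field observables, arXiv:2608.20581.
\bibitem{BC} P.~Bueno and P.~A.~Cano, Four-dimensional black holes in Einsteinian cubic gravity, arXiv:1610.08019.
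\bibitem{GJ} K.~Goldstein and V.~Jejjala, A computer assisted existence proof for a non-Schwarzschild black hole in Einstein-Weyl gravity, arXiv:2609.21797.
\bibitem{DST} A.~De Felice, T.~Suyama and T.~Tanaka, Stability of Schwarzschild-like solutions in $f(R,{\cal G})$ gravity models, arXiv:1102.1521.
\bibitem{Stephani} H.~Stephani, D.~Kramer, M.~MacCallum, C.~Hoenselaers and E.~Herlt, {\it Exact Solutions of Einstein's Field Equations}, 2nd ed. (Cambridge University Press, 2003), Chap.~7.
\bibitem{GHP} R.~Geroch, A.~Held and R.~Penrose, J. Math. Phys. {\bf 14}, 874 (1973).
\bibitem{Barnes} A.~Barnes, Einstein spacetimes with constant Weyl eigenvalues, arXiv:1409.4300.
\bibitem{BS} R.~Beig and W.~Simon, Gen. Rel. Grav. {\bf 12}, 1003 (1980).
\bibitem{MzH} H.~M\"uller zum Hagen, Proc. Camb. Phil. Soc. {\bf 67}, 415 (1970).
\end{thebibliography}

\end{document}
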